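\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{pro}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\dimh}{\dim_{\mathcal H}}
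\newcommand{\dimp}{\dim_{\mathcal P}}
\newcommand{\udim}{\overline{\dim}}
\newcommand{\ldim}{\underline{\dim}}
\newcommand{\ov}{\overline}
\newcommand{\co}{^{\bullet}}

\begin{document}

\title[Occupation measure with arbitrary index]{Multifractal analysis for the occupation measure of stable-like processes with arbitrary index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the local dimensions and the multifractal spectrum of the occupation measure of a stable-like process in $\R^d$ whose index is any log-H\"older function with values in a compact subset of $(0,2)$. The spectrum was previously known for increasing processes with an increasing index. We show that the multifractal behavior is carried by the boundary of the range, and that a boundary point of index $\al$ contributes the curve $h\mapsto\al(2\min(\al,d)/h-1)$. A new spectrum therefore appears when the process hits points. For instance, the boundary of the range of a real symmetric stable process of index $\al>1$ has dimension $2-\al$, and the spectrum there is $\al(2/h-1)$ for $\al\le h\le2$. We also obtain the time spectrum and the packing spectrum.
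\end{abstract}

\maketitle

\section{Introduction}

The occupation measure of a c\`adl\`ag process $X$ in $\R^d$ is
\[
\mu(A)=\int_0^1\one_A(X_t)\,dt .
\]
The mass of a small ball reflects how fast the path enters it, how fast it leaves, and how often it returns; see \cite{GH} for background. For a jump process, this mass obeys different power laws at different points. Multifractal analysis measures the size of the set on which each power law occurs.

In this article we carry out this analysis for stable-like processes in every dimension, with an index that need not be monotone and may take any value in $(0,2)$. We work with the following class.

\begin{definition}\label{defX}
Let $\e_0>0$, let $a:\R^d\to[\e_0,1/\e_0]$ be Borel, and let $\be:\R^d\to[\e_0,2-\e_0]$ satisfy
\begin{equation}\label{logH}
|\be(x)-\be(y)|\le \frac{C}{\log(1/|x-y|)}\qquad\text{when }|x-y|\le 1/2 .
\end{equation}
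Let $J$ be one of the two kernels
\begin{itemize}
\item[(S)] $J(x,y)=a(x)|y-x|^{-d-\be(x)}$;
\item[(I)] $J(x,y)=a(x)(y-x)^{-1-\be(x)}\one_{0<y-x\le1}$, with $d=1$ and $\be\le1-\e_0$.
\end{itemize}
A \emph{stable-like process} is a c\`adl\`ag strong Markov process $(X,\pp_x)$ that solves the martingale problem on $C_b^2$ for
\[
\mathfrak Lf(x)=\mathrm{p.v.}\int (f(y)-f(x))J(x,y)\,dy .
\]
\end{definition}

Condition \eqref{logH} holds for every Dini continuous function. Case (S) contains the isotropic stable processes and the variable order processes of Bass \cite{Bass}; see \cite{KKS} for a construction in $\R^d$. Case (I) contains the increasing processes of \cite{BFJS,SY}. We never use uniqueness in law. The support of $\mu$ is the closed range $\cR=\ov{X([0,1])}$, which differs from $X([0,1])$ by a countable set.

\begin{definition}
For $x\in\cR$, let $\ldim(\mu,x)$ and $\udim(\mu,x)$ be the lower and upper limits of $\log\mu(B(x,r))/\log r$ as $r\to0$. We write $\dim(\mu,x)$ when they agree. For an open set $\cO$ and $h>0$, put
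\[
\ov E(\cO,h)=\{x\in\cO\cap\cR:\udim(\mu,x)=h\}.
\]
The \emph{space}, \emph{time} and \emph{packing spectra} of $\mu$ are
\begin{gather*}
\ov d_\mu(\cO,h)=\dimh\ov E(\cO,h),\qquad
\ov d{}^{\,t}_\mu(\cO,h)=\dimh\{t\le1:X_t\in\ov E(\cO,h)\},\\
\ov d{}^{\,p}_\mu(\cO,h)=\dimp\ov E(\cO,h).
\end{gather*}
Here $\dimh$ and $\dimp$ are the Hausdorff and packing dimensions. The dimension and the supremum of the empty set are $-\infty$.
\end{definition}

For an $\al$-stable subordinator, Hu and Taylor \cite{HT} proved that $\ldim(\mu,\cdot)=\al$ on $\cR$ and that the space spectrum is $\al(2\al/h-1)$ on $[\al,2\al]$. For the packing spectrum they gave the lower bound $2\al-h$. Seuret and Yang \cite{SY} treated case (I) when $a=\be$ is Lipschitz and strictly increasing. They found a random spectrum: outside a countable set of values of $h$, it is the upper envelope of the curves of Hu and Taylor over the indices met by the path. Their proof uses the monotonicity of both $X$ and $\be$, and in particular the fact that the path never returns to a place it has left. For symmetric stable processes, the logarithmic corrections at thick points were studied in \cite{DPRZ1,Dav}. We are not aware of an earlier computation of the above spectra in case (S), even for constant $\be$.

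Write
\[
\al_*=\min(\al,d),\qquad \be_*(x)=\min(\be(x),d).
\]
Our first result shows that the local dimensions at $x$ depend on whether $x$ lies on the topological boundary $\partial\cR$ of the range.

\begin{theo}\label{th1}
With probability $1$, the following holds for every $x\in\cR\setminus\{X_1\}$.
\begin{enumerate}
\item If $x\in\partial\cR$, then $\ldim(\mu,x)=\be(x)$ and $\udim(\mu,x)\in[\be(x),2\be_*(x)]$.
\item If $x$ is interior to $\cR$, then $d=1$, $\be(x)\ge1$ and $\dim(\mu,x)=1$.
\end{enumerate}
Moreover, $\udim(\mu,x)=2\be_*(x)$ on a residual subset of $\partial\cR\setminus\{X_1\}$.
\end{theo}

This describes the level sets of the lower local dimension. The next theorem, on the upper local dimension, is our main result. Let $\cE$ consist of the local minimum values of $\be|_{\partial\cR}$ and of the numbers $2\al$, where $\al\le d$ is a local maximum value of $\be|_{\partial\cR}$. This set is at most countable. If $\be$ is constant, take $\cE=\emptyset$ instead.

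\begin{theo}\label{th2}
With probability $1$, the following holds for every open set $\cO\subset\R^d\setminus\{X_1\}$. If $h=1$ and $\cO$ meets the interior of $\cR$, the three spectra are equal to $1$. For every other $h\notin\cE$,
\begin{align}
\ov d_\mu(\cO,h)&=\sup\Big\{\al\Big(\frac{2\al_*}{h}-1\Big):\al\in I(\cO,h)\Big\},\label{space}\\
\ov d{}^{\,t}_\mu(\cO,h)&=\sup\Big\{\frac{2\al_*}{h}-1:\al\in I(\cO,h)\Big\},\label{time}\\
\ov d{}^{\,p}_\mu(\cO,h)&=\sup\big\{2\al_*-\al:\al\in I(\cO,h)\big\},\label{pack}
\end{align}
where $I(\cO,h)=\{\al\in\be(\cO\cap\partial\cR):\al\le h\le2\al_*\}$.
\end{theo}

When $\be<d$, one has $\partial\cR=\cR$, and \eqref{space} is the envelope found in \cite{SY}. When $d=1$ and $\be$ exceeds $1$, the curves change shape and all end at $h=2$. This is already visible for L\'evy processes.

\begin{cor}\label{cor1}
Let $X$ be isotropic $\al$-stable, $0<\al<2$, and let $\cO=\R^d\setminus\{X_1\}$. The following holds almost surely.
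\begin{enumerate}
\item If $\al\le d$ and $h\in[\al,2\al]$, then $\ov d_\mu(\cO,h)=\al(2\al/h-1)$ and $\ov d{}^{\,p}_\mu(\cO,h)=\al$. The other level sets are empty.
\item If $\al>d=1$, then $\dimh\partial\cR=\dimp\partial\cR=2-\al$ and
\[
\ov d_\mu(\cO,h)=\begin{cases}1&\text{if }h=1,\\ \al(2/h-1)&\text{if }\al\le h\le2,\\ -\infty&\text{otherwise.}\end{cases}
\]
\end{enumerate}
\end{cor}

The boundary of the range of the corresponding random walks is studied in \cite{DGK}.

Formula \eqref{space} can fail on $\cE$. When $\be<d$, which is automatic for $d\ge2$, the next theorem gives the missing term. Put
\[
G(\cO,h)=\sup\{\al(2\al/h-1):\al\in\be(\cO\cap\cR),\ \al<h<2\al\}.
\]

\begin{theo}\label{th3}
Assume that $\be<d$ everywhere. With probability $1$, for every open set $\cO$ and every $h>0$,
\begin{equation}\label{allh}
\max\big(\ov d_\mu(\cO,h),0\big)=\max\big(G(\cO,h),\ \dimh(\cO\cap\cR\cap\{\be=h\}),\ 0\big).
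\end{equation}
In case {\rm(I)} with $\be$ strictly increasing, one has more precisely
\[
\ov d_\mu(\cO,h)=\begin{cases}G(\cO,h)&\text{if }G(\cO,h)>-\infty,\\ 0&\text{if }G(\cO,h)=-\infty\text{ and }h\in\be(\cO\cap\cR),\\ -\infty&\text{otherwise.}\end{cases}
\]
\end{theo}

The second part decides the alternatives that \cite{SY} leaves open at the exceptional values.

\begin{remark}
Three points are not settled here. If $d=1$ and $\be$ is nonconstant and reaches $1$, we do not give a formula on the countable set $\cE$. In general, \eqref{allh} does not say whether a level set of dimension at most $0$ is empty for $h\in\cE$. Finally, we do not treat the single point $X_1$ when $\be(X_1)\ge d$.
\end{remark}

The exponents have the following heuristic meaning. The path visits about $r^{-\al_*}$ cubes of side $r$. It leaves a given one within time $r^h$ with probability $r^{h-\al}$; this is the double jump mechanism of \cite{SY}. It then never returns with probability $r^{\al-\al_*}$. There remain $r^{h-2\al_*}$ cubes, each containing a piece of path of diameter $r^{h/\al}$.

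The main difficulty is to control the returns. We cut the path into crossings of cubes, which are independent given the rest of the path, as in the study of Brownian thick points \cite{DPRZ2}. A zero-one law shows that every neighborhood of a boundary point contains cubes that are crossed exactly once. Such cubes form a branching process. We bound its dimension from below by intersecting it with a fractal percolation, following \cite{Haw,Lyons,KPX}.

Section \ref{secprelim} contains the basic estimates, and Section \ref{seclocal} relates the local dimensions to the numbers of crossings. In Section \ref{secgeneral} we deduce Theorems \ref{th1} and \ref{th2} from a general result, Theorem \ref{th4}, which is proved in Sections \ref{secupper} and \ref{seclower}. Theorem \ref{th3} is proved in Section \ref{secexc}.

\section{Preliminaries}\label{secprelim}

The constants $c,C>0$ change from line to line and may depend on parameters that have been fixed. Radii and cubes are always small. Balls $B(x,r)$ are open, $\tau_V=\inf\{t\ge0:X_t\notin V\}$, and $(\cF_t)$ is the augmented filtration of $X$. By \eqref{logH}, $r^{\be(y)}\asymp r^{\be(x)}$ when $|y-x|\le Cr$.

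The jump measure of $X$ has compensator $J(X_t,w)\,dw\,dt$ \cite[Theorem II.2.42]{JS}. Thus, for a predictable $\Phi\ge0$ and a Borel $f\ge0$ vanishing on the diagonal,
\begin{equation}\label{levy}
\E_y\sum_{t>0}\Phi_tf(X_{t-},X_t)=\E_y\int_0^\infty\Phi_t\int f(X_t,w)J(X_t,w)\,dw\,dt .
\end{equation}

\subsection{Exit times and escape probabilities}

\begin{lem}\label{lemexit}
Let $\tau=\tau_{B(x,r)}$ and $y\in B(x,r/2)$.
\begin{enumerate}
\item $\pp_y(\tau\le T)\le Cr^{-\be(x)}\E_yT$ for every stopping time $T$.
\item $\sup_z\pp_z(\tau>t)\le C\exp(-ctr^{-\be(x)})$, and $\E_y\tau\asymp r^{\be(x)}$.
\item Fix $K$. If $V\subset B(x,Kr)\setminus B(x,r)$ is Borel, and lies to the right of $x$ in case {\rm(I)}, then $\pp_y(\tau\ge cr^{\be(x)},\,X_\tau\in V)\ge c\,\mathrm{Leb}(V)r^{-d}$.
\end{enumerate}
\end{lem}

\begin{proof}
Take a smooth $f:\R^d\to[0,1]$ that vanishes on $B(x,r/2)$, equals $1$ off $B(x,r)$, and has $j$-th derivatives $O(r^{-j})$ for $j=1,2$. Then $|\mathfrak Lf|\le Cr^{-\be(x)}$ on $B(x,r)$. Dynkin's formula at $\tau\wedge T$ gives (1), and hence $\E_y\tau\ge cr^{\be(x)}$. Jumps longer than $2r$ occur at rate at least $cr^{-\be(x)}$, so $\sup_z\E_z\tau\le Cr^{\be(x)}$. The Markov property then gives (2). Item (3) follows from (1) and \eqref{levy}.
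\end{proof}

\begin{lem}\label{lemescape}
Consider case {\rm(S)}, and fix $0<\eta\le\e_0/2$. There is $r_\eta>0$ with the following property. Let $4r\le\rho\le r_\eta$, and let $\pi(y)$ be the $\pp_y$-probability that $X$ leaves $B(z,\rho)$ before entering $\ov{B(z,r)}$.
\begin{enumerate}
\item If $|y-z|\ge2r$, then $\pi(y)\ge c(r/\rho)^p$, where $p=\be(z)-\be_*(z)+\eta$.
\item If $d=1$ and $q=\be(z)-1-\eta>0$, then $\pi(y)\le(|y-z|/\rho)^q$.
\end{enumerate}
\end{lem}

\begin{proof}
For $0<p<\al<2$ one has the classical formula (see \cite{DKK})
\[
(-\Delta)^{\al/2}|y|^p=2^\al\,\frac{\Gamma(\frac{d+p}2)\Gamma(\frac{\al-p}2)}{\Gamma(-\frac p2)\Gamma(\frac{d+p-\al}2)}\,|y|^{p-\al}.
\]
So $\mathfrak L|\cdot-z|^p(y)$ has the sign of $p-\be(y)+d$. Choose $r_\eta$ such that $|\be-\be(z)|\le\eta/2$ on $B(z,r_\eta)$ for all $z$. Let $T$ be the exit time from the annulus $\{r<|\cdot-z|<\rho\}$. By Dynkin's formula and truncation, $|X_{t\wedge T}-z|^p$ is a submartingale and $|X_{t\wedge T}-z|^q$ is a supermartingale. The second fact gives (2).

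For (1), formula \eqref{levy} gives
\[
\E_y\big[|X_T-z|^p;\,|X_T-z|\ge2\rho\big]\le C\rho^{p-\be(z)}\E_yT\le C\rho^p\,\pp_y(|X_T-z|\ge2\rho).
\]
Therefore $(2r)^p\le\E_y|X_T-z|^p\le r^p+C\rho^p\pi(y)$.
\end{proof}

\subsection{Cells and crossings}\label{seccells}

Fix an odd integer $b\ge100d$. For each $v\in\{0,\frac1{b-1},\dots,\frac{b-2}{b-1}\}^d$, the cubes $v+b^{-n}(k+[0,1)^d)$, with $n\ge0$ and $k\in\Z^d$, form a $b$-adic \emph{grid}. A cube $D$ of one of these grids is a \emph{cell of generation $n$}. We write $|D|=b^{-n}$ for its side, $x_D$ for its center, and $\be_D=\be(x_D)$. The \emph{core} $D\co$ is the union of the $3^d$ central subcells of generation $n+1$ in the grid of $D$.

Since $b^nv-v\in\Z^d$, the corners of the cells of generation $n$ form the lattice $b^{-n}(b-1)^{-1}\Z^d$. Let $D_n(x)$ be a cell of generation $n$ whose center is nearest to $x$. Then
\begin{equation}\label{nest}
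B(x,0.9\,b^{-n-1})\subset D_n(x)\co,\qquad D_{n+1}(x')\subset D_n(x)\co\ \text{ if }|x'-x|\le b^{-n-1}/4 .
\end{equation}

A \emph{crossing} of $D$ begins when $X$ enters $D\co$ and ends when $X$ next leaves $D$. The following crossing begins at the next entrance into $D\co$. Let $N(D)$ be the number of crossings begun by time $1$. In case (I), $N(D)\le1$.

We say that a crossing \emph{is followed by a $\rho$-escape} if, from its end onward, $X$ is outside $B(x_D,\rho)$ at some time before re-entering $D\co$. Let $r=|D|\le\rho\le r_\eta$, and let $p,q$ be as in Lemma \ref{lemescape} with $z=x_D$. Given the past up to the end of the crossing,
\begin{equation}\label{esc1}
\pp(\rho\text{-escape})\ge c(r/\rho)^p .
\end{equation}
This is trivial in case (I). If $d=1$ and $q>0$, then given the past up to the beginning of the crossing,
\begin{equation}\label{esc2}
\pp(\text{duration}\le t\text{ and }\rho\text{-escape})\le C(r/\rho)^q\min(1,tr^{-\be_D}).
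\end{equation}
Indeed, the left side is at most $\rho^{-q}\E[|X_{\tau_D}-x_D|^q;\tau_D\le t]$. By \eqref{levy}, this expectation is at most $r^q\pp(\tau_D\le t)+Cr^{q-\be_D}\E(\tau_D\wedge t)$.

\smallskip
\emph{Conditional independence.} Let $\cC$ be a finite family of disjoint cells. Their crossings occupy disjoint time intervals. Let $\cG_\cC$ be generated by the \emph{outer pieces}: the pieces of path before, between and after these crossings, endpoints included, each shifted to start at time $0$. The strong Markov property at the successive endpoints gives:
\begin{itemize}
\item[(M)] Given $\cG_\cC$, the crossings are independent, and a crossing of $D$ from $y$ to $w$ has the law of $(X_t)_{t\le\tau_D}$ under $\pp_y(\,\cdot\mid X_{\tau_D}=w)$.
\end{itemize}
We write $\cG_D=\cG_{\{D\}}$. If $D'\subset D\co$, each crossing of $D'$ lies in a crossing of $D$, and $\cG_D\subset\cG_{D'}$.

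\smallskip
\emph{Localization.} Let $\BB$ be a ball with rational center and radius, of diameter at most $1$ in case (I). Let $U$ be a cell with $\ov U\subset\BB$, and let $k\ge1$. Denote by $\Omega_{U,k}\in\cG_U$ the event that $U$ has at least $k$ crossings and that the first $k$ end in $\BB$. For $D=U$ or $D\subset U\co$, let $N_k(D)$ be the number of crossings of $D$ contained in those $k$ crossings. On $\Omega_{U,k}$, they all end in $\BB$.

Call $x\in\cR$ \emph{admissible} if $x\neq X_1$ and, in case (I), $x$ is not the starting point of a jump longer than $1/4$. All but finitely many points of $\cR$ are admissible. For such an $x$ one can choose $\BB$ so that, for every small $U=D_n(x)$ and for $k=N(U)$, the event $\Omega_{U,k}$ holds and $N_k=N$. There are only countably many triples $(\BB,U,k)$, so we may treat them as fixed.

\subsection{Conditioning a crossing on its endpoint}

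For a cell $D$, put $u=|D|/b$, and let $A$ be the closed cube with center $x_D$ and half-side $10u$. We say that $X$ \emph{quits} $A$ if it does not visit $A$ during $[\tau_A,\tau_D]$. The next lemma allows us to prescribe the behavior of a crossing inside $A$, whatever its endpoint. It is a Harnack inequality in the spirit of \cite{BL}.

\begin{lem}\label{lemharnack}
Fix $\BB$. For every small cell $D$ with $\ov D\subset\BB$, every $y\in A$ and every predictable $\Phi\ge0$, one has on $\{X_{\tau_D}\in\BB\}$
\[
\E_y\big[\Phi_{\tau_A}\one_{X\text{ quits }A}\mid X_{\tau_D}\big]\ge c|D|^{-\be_D}\,\E_y\int_0^{\tau_A}\Phi_t\,dt .
\]
\end{lem}

\begin{proof}
Write $r=|D|$ and $x=x_D$. Let $A_\lambda$ be the closed cube with center $x$ and half-side $\lambda u$, so that $A=A_{10}$ and $A_{50}\subset D$. Fix a Borel set $F\subset\BB$, and put
\[
f(w)=\pp_w(X_{\tau_D}\in F),\qquad g(w)=\pp_w(X_{\tau_D}\in F,\ X\text{ avoids }A\text{ during }[0,\tau_D]).
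\]
In case (I), redefine $g$ to be $0$ to the left of $A$. Then $g$ vanishes on $A$ and off $\BB$, and $g(w)\le\E_wg(X_T)$ for all stopping times $T\le\tau_D$. Set
\[
\mathcal I=r^{\be_D}\int g(w)|w-x|^{-d-\be_D}\,dw .
\]
By \eqref{logH}, whenever $g(w)>0$ and $\rho\le r$,
\begin{align}
J(z,w)&\ge c|w-x|^{-d-\be_D}&&\text{if }z\in A,\label{Jlow}\\
J(z,w)&\le C(r/\rho)^{d+2}|w-x|^{-d-\be_D}&&\text{if }z\in D\text{ and }|w-z|\ge\rho/2.\label{Jup}
\end{align}

\textbf{Step 1: $g\le C\mathcal I$ on $A_{30}$.} Let $w\in A_{40}$ and $\rho\le u$. Let $T$ be the first time at which $X$ leaves $B(w,\rho/2)$ or makes a jump longer than $\rho/2$. By Lemma \ref{lemexit} and \eqref{levy}, $\E_wT\asymp\rho^{\be(w)}$, and such a jump occurs at time $T$ with probability at least some $c_0>0$ independent of $\rho$. If it does not occur, then $|X_T-w|\le\rho$. With \eqref{Jup}, we obtain
\[
g(w)\le(1-c_0)\sup_{\ov{B(w,\rho)}}g+C(r/\rho)^{d+2}\mathcal I .
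\]
Let $\delta(w)=\mathrm{dist}(w,A_{40}^c)/r$ and $S=\sup\delta^{d+2}g<\infty$. Take $\rho=\theta r\delta(w)$, where $\theta<1/40$ satisfies $(1-c_0)(1-\theta)^{-d-2}<1$. Then
\[
S\le(1-c_0)(1-\theta)^{-d-2}S+C\theta^{-d-2}\mathcal I ,
\]
and so $S\le C\mathcal I$.

\textbf{Step 2: $f\le C\mathcal I$ on $A$.} Let $m=\sup_Af$, $w\in A$ and $T=\tau_{A_{20}}$. According to whether $X$ visits $A$ during $[T,\tau_D]$,
\[
f(w)\le\E_wg(X_T)+m\,\pp_w(X_T\in\ov D).
\]
The last probability is at most $1-c$ by \eqref{levy}. The expectation is at most $C\mathcal I$, by Step 1 on $\{X_T\in A_{30}\}$ and by \eqref{levy} and \eqref{Jup} on the complement. Hence $m\le C\mathcal I$.

\textbf{Step 3.} By the Markov property, \eqref{levy} and \eqref{Jlow},
\[
\E_y\big[\Phi_{\tau_A};X\text{ quits }A,\,X_{\tau_D}\in F\big]=\E_y[\Phi_{\tau_A}g(X_{\tau_A})]\ge cr^{-\be_D}\mathcal I\ \E_y\int_0^{\tau_A}\Phi_t\,dt .
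\]
Since $\mathcal I\ge cf(y)$ and $F$ is arbitrary, the lemma follows.
\end{proof}

\section{Local dimensions of $\mu$}\label{seclocal}

\subsection{Uniform bounds}

\begin{lem}\label{lemunif}
For every $\e>0$ there is $M$ such that, almost surely, all but finitely many cells $D$ meeting $\cR$ have the following properties, where $r=|D|$.
\begin{enumerate}
\item $N(D)\le r^{-(\be_D-\be_*(x_D))-\e}$.
\item Each crossing begun by time $1$ lasts at most $r^{\be_D-\e}$.
\item If $M\le l\le N(D)$, the first $l$ crossings last together at least $l\,r^{\be_D+\e}$.
\end{enumerate}
\end{lem}

\begin{proof}
A bounded set meets $O(r^{-d})$ cells of side $r$, and we use the Borel--Cantelli lemma over these cells. We may assume that $\e$ is small.

(1) Take $\eta=\e/2$. Divide the first $r^{-(\be_D-\be_*(x_D))-\e}$ crossings into about $r^{-\e/4}$ equal blocks. By \eqref{esc1}, a block is completed, and another crossing begun, without any $r_\eta$-escape with probability at most $\exp(-cr^{-\e/4})$. So, for small cells, a failure of (1) forces about $r^{-\e/4}$ successive displacements of size $r_\eta/2$ before time $1$. A c\`adl\`ag path has only finitely many of these.

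(2) Apply Lemma \ref{lemexit}(2) to the first $r^{-3}$ crossings, and use (1).

(3) The probability that at least half of the first $l$ crossings last less than $2r^{\be_D+\e}$ is at most $2^l(Cr^\e)^{l/2}$. Sum over $l\ge M$, with $M\e>2d+2$.
\end{proof}

We also need a first moment bound. Let $S$ be a stopping time. Count the crossings that begin in $[S,S+t]$, over all cells $D$ of generation $n$ with $\be_D\le\al$. Then
\begin{equation}\label{count}
\E[\text{number of these crossings}\mid\cF_S]\le C(1+tb^{n\al}).
\end{equation}
Indeed, each crossing lasts at least $\delta=cb^{-n\al}$ with conditional probability at least $1/2$. Within one grid the crossings are disjoint in time, so their durations, truncated at $\delta$, sum to at most $t+\delta$.

The next lemma is an instance of the covering principle of \cite{HP,SXXZ}.

\begin{lem}\label{lemimage}
Almost surely, $\dimh X(E)\le\sup_{t\in E}\be(X_t)\cdot\dimh E$ for every nonempty $E\subset[0,1]$.
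\end{lem}

\begin{proof}
Fix rationals $\al,\e>0$, and cut $[0,1]$ into intervals of length $b^{-n(\al+\e)}$. Consider the cells of generation $n$ of one grid with $\be_D\le\al$. The probability that $M+1$ of their crossings begin in a given interval is at most $(Cb^{-n\e})^M$. For $M$ large, almost surely this happens in no interval once $n$ is large. If $\sup_E\be(X_t)<\al$ and $n$ is large, each $t\in E$ lies in a crossing of $D_n(X_t)$, which is such a cell. So the part of $E$ in each interval is mapped into boundedly many cells of generation $n$. Hence $\dimh X(E)\le(\al+\e)\dimh E$.
\end{proof}

\begin{pro}\label{prolocal}
Almost surely, $\ldim(\mu,x)\ge\be_*(x)$ for all $x\in\cR$. Moreover, for all $x\in\cR\setminus\{X_1\}$:
\begin{enumerate}
\item $\ldim(\mu,x)\le\be(x)$, with equality if $\log N(D_n(x))=o(n)$;
\item $\udim(\mu,x)\le\be(x)$ if $N(D_n(x))\to\infty$.
\end{enumerate}
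\end{pro}

\begin{proof}
The total duration of the $N(D)$ crossings of $D$ is at least $\mu(D\co)$. If $X_1\notin\ov D$, it is at most $\mu(D)$. So \eqref{nest} and Lemma \ref{lemunif} give all the assertions except $\ldim(\mu,x)\le\be(x)$.

Suppose that $\be(x)<\al<h<\ldim(\mu,x)$, with $\al,h$ rational. Given $n_1$, put $n_{i+1}=\lfloor n_ih/\al\rfloor$. Fix $j$ with $(h/\al)^{j-1}(h-\al)>\al$. For all large $n_1$ there are nested crossings of $D_{n_1}(x),\dots,D_{n_j}(x)$, of which the $i$-th lasts at most $b^{-n_ih}\le b^{-n_{i+1}\al}$.

We thus have a sequence of $j$ crossings of cells with $\be_D\le\al$, of generations $n_1,\dots,n_j$, with three properties. The first begins in $[0,1]$. The $(i+1)$-th begins at most $b^{-n_{i+1}\al}$ after the beginning of the $i$-th. The last one lasts at most $b^{-n_jh}$. By \eqref{count} and Lemma \ref{lemexit}(1), the expected number of such sequences is at most $C^jb^{n_1\al-n_j(h-\al)}$. This tends to $0$ as $n_1\to\infty$, so almost surely no such $x$ exists.
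\end{proof}

\subsection{The number of crossings across the scales}

Define
\[
\cZ=\{x\text{ admissible}:\ \liminf_{n\to\infty}N(D_n(x))<\infty\}.
\]

\begin{pro}\label{procross}
Almost surely, the following holds for all $x\in\cR\setminus\{X_1\}$.
\begin{enumerate}
\item If $\be(x)>d=1$ and $x\notin\cZ$, then $\dim(\mu,x)=1$.
\item If $x\in\partial\cR$, then $\log N(D_n(x))=o(n)$.
\item If $x\in\partial\cR$, then $x\in\ov\cZ$.
\end{enumerate}
\end{pro}

Fix $(\BB,U,k)$ and $L\ge2$. A \emph{chain} is a sequence of cells $U=D_0,D_1,\dots$ in which $D_{j+1}\subset D_j\co$ is $L$ generations below $D_j$.

\begin{lem}\label{lemchain}
Suppose that an event $F(D,D')\in\cG_{D'}$ is attached to each pair of consecutive cells of a chain, and that $\pp(F(D,D')\mid\cG_D)\le Ce^{-cN_k(D)}$ on $\Omega_{U,k}$. Then there is $K$ such that, almost surely on $\Omega_{U,k}$, for all large $m$ and all chains,
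\begin{equation}\label{chain}
\sum_{j\le m}N_k(D_j)\one_{F(D_j,D_{j+1})}\le Km .
\end{equation}
\end{lem}

\begin{proof}
Along a chain the $\sigma$-fields $\cG_{D_j}$ increase, and $N_k(D_j)$ is $\cG_{D_j}$-measurable. Call the sum $\Sigma$. Successive conditioning gives $\E[e^{c\Sigma};\Omega_{U,k}]\le(1+C)^{m+1}$. The number of choices for $D_1,\dots,D_{m+1}$ is at most exponential in $m$. Markov's inequality and the Borel--Cantelli lemma conclude the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{procross}]
\textbf{Step 1: growth when $\be>1=d$.} Fix $\al$ and a small $\eta$ with $\al-1-3\eta>0$, and suppose that $|\be-\al|\le\eta$ on $U$. Let $D,D'$ be consecutive cells of a chain, with $L$ large, and put $u=|D|/b$ and $z=x_{D'}$.

A crossing of $D$ begins within $3u$ of $z$. By Lemma \ref{lemescape}(2), it reaches the core of $D'$ before leaving $B(z,6u)\subset A$ with probability at least $c$. By \eqref{esc2}, with probability at least $1/2$ it then begins $cb^{L(\al-1-2\eta)}$ crossings of $D'$ before leaving that ball. Let $T$ be the beginning of the last of them, with $T=\infty$ if this scenario fails. From $X_T$, the mean exit time from $A$ is at least $c|D|^{\be_D}$.

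Apply Lemma \ref{lemharnack} with $\Phi_t=\one_{T<t}$. Given its endpoint in $\BB$, a crossing of $D$ contains at least $cb^{L(\al-1-2\eta)}$ crossings of $D'$ with probability at least $c$. These constants do not depend on $L$. So, by (M) and the Chernoff bound, for $L$ large Lemma \ref{lemchain} applies to
\[
F(D,D')=\{N_k(D')<\Lambda N_k(D)\},\qquad\Lambda=b^{L(\al-1-3\eta)}\ge2 .
\]

Now let $x\in\cR\setminus\{X_1\}$ satisfy $\be(x)>1=d$. Localize at $U=D_{n_0}(x)$, and consider the chain $D_j=D_{n_0+jL}(x)$. Call $j$ a \emph{failure} if $F(D_j,D_{j+1})$ holds.

Suppose that $x\notin\cZ$, so that $N(D_j)\ge2K$ for large $j$. If $j<j'$ are large consecutive failures, then $N(D_{j'})\ge2K\cdot2^{j'-j-1}\ge2K(j'-j)$. Infinitely many failures would therefore contradict \eqref{chain}. Hence $N(D_j)\ge c\Lambda^j$. Lemma \ref{lemunif}(3) gives $\mu(D_j)\ge c|D_j|^{1+5\eta}$ for large $j$. Letting $\eta\to0$ and using Proposition \ref{prolocal}, we get (1).

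Suppose instead that $N(D_m)>Km$ for some large $m$. By \eqref{chain}, $m$ is not a failure, whichever way the chain is continued. So $N(D_{m+1})>K(m+1)$, and by induction every cell of every continuation is crossed. By \eqref{nest}, every $x'$ close to $x$ is the limit of such a continuation. Thus $x$ is interior to $\cR$. Consequently, if $x\in\partial\cR$, then $N(D_m)\le Km$ for all large $m$. Taking $n_0$ in each residue class modulo $L$ proves (2) when $\be(x)>d$. When $\be(x)\le d$, item (2) follows from Lemma \ref{lemunif}(1).

\textbf{Step 2: proof of (3).} In case (I), every admissible point is in $\cZ$, and $\cR$ has no isolated point. In case (S), take $L=2$. Let $F(D,D')$ be the event that some cell $Q\subset D\co\setminus D'$, of the same generation as $D'$, is not visited during the first $k$ crossings of $U$. This event belongs to $\cG_{D'}$.

A crossing of $D$ either begins in $Q$, or jumps into the central half of $Q$ on leaving the ball of radius $|Q|/8$ around its starting point with probability at least $c$. By Lemma \ref{lemharnack}, it visits $Q$ with probability at least $c$ given its endpoint. There are boundedly many cells $Q$, so (M) shows that Lemma \ref{lemchain} applies.

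Let $x\in\partial\cR\setminus\{X_1\}$. Pick $w\notin\cR$ close to $x$, and let $x'$ be a point of $\cR$ nearest to $w$. Then $x'$ is close to $x$ and lies on the boundary of an open ball that misses $\cR$. By \eqref{nest}, for large $n$ the intersection of this ball with $D_n(x')\co$ contains a ball of radius $0.4\,b^{-n-1}$. So, along the chain of $x'$, the event $F(D_j,D_{j+1})$ holds for all large $j$. Then \eqref{chain} gives $x'\in\cZ$.
\end{proof}

\section{A general result to get the spectra (Theorems \ref{th1} and \ref{th2})}\label{secgeneral}

As in \cite{SY}, it is convenient to prescribe the ratio between the upper local dimension and the index by a function.

\begin{theo}\label{th4}
With probability $1$, the following two statements hold.
\begin{enumerate}
\item Let $h>0$, and let $Y\subset\partial\cR\setminus\{X_1\}$ be a set on which $\udim(\mu,\cdot)\ge h$. Then $h\le2\be_*$ on $Y$, and
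\begin{gather*}
\dimh Y\le\sup_Y\be\Big(\frac{2\be_*}h-1\Big),\qquad\dimp Y\le\sup_Y\,(2\be_*-\be),\\
\dimh\{t\le1:X_t\in Y\}\le\sup_Y\Big(\frac{2\be_*}h-1\Big).
\end{gather*}
\item Let $x_0$ belong to $\cZ$ or to $\partial\cR\setminus\{X_1\}$, and let $\cO$ be a neighborhood of $x_0$. Let $\ga:\R^d\to[1,\infty)$ be continuous, with $\ga(x_0)\be(x_0)<2\be_*(x_0)$. Then the set
\[
E_\ga=\{x\in\cO\cap\partial\cR:\udim(\mu,x)=\ga(x)\be(x)\}
\]
satisfies
\[
\dimh E_\ga\ge\frac{2\be_*(x_0)}{\ga(x_0)}-\be(x_0),\qquad\dimp E_\ga\ge2\be_*(x_0)-\be(x_0).
\]
\end{enumerate}
\end{theo}

\begin{proof}[Proof of Theorem \ref{th1}]
Item (1) follows from Proposition \ref{prolocal}(1), Proposition \ref{procross}(2) and Theorem \ref{th4}(1).

Let $x\ne X_1$ be interior to $\cR$. By Lemma \ref{lemimage}, $\be(x)\ge d$. So we are in case (S) with $d=1$. Theorem \ref{th4}(2) shows that $\cZ\subset\partial\cR$, so $x\notin\cZ$. Item (2) now follows from Proposition \ref{procross}(1) if $\be(x)>1$, and from Proposition \ref{prolocal} if $\be(x)=1$.

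For $j\ge1$, consider the points $x\in\partial\cR\setminus\{X_1\}$ such that $\mu(\ov{B(x,\rho)})<\rho^{2\be_*(x)-1/j}$ for some $\rho<1/j$. They form a relatively open set, which is dense by Theorem \ref{th4}(2). On the intersection of these sets, $\udim(\mu,x)=2\be_*(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
If $h=1$ and $\cO$ meets the interior of $\cR$, then $\ov E(\cO,1)$ contains an open interval, which has positive $\mu$-measure. This gives the first assertion. In all other cases, Theorem \ref{th1} shows that every $x\in\ov E(\cO,h)$ lies in $\partial\cR$ and satisfies $\be(x)\in I(\cO,h)$. The upper bounds then follow from Theorem \ref{th4}(1).

For the lower bounds, let $x_0\in\cO\cap\partial\cR$ with $\al=\be(x_0)\in I(\cO,h)$.

$\bullet$ \textbf{If $\al<h<2\al_*$,} apply Theorem \ref{th4}(2) with $\ga=\max(1,h/\be)$ in small neighborhoods of $x_0$. This gives the bounds in \eqref{space} and \eqref{pack}. Lemma \ref{lemimage} then gives the bound in \eqref{time}.

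$\bullet$ \textbf{If $h=\al$} and $\be$ is constant, do the same with $\ga\equiv1$. Otherwise, since $h\notin\cE$, the point $x_0$ is a limit of points of $\partial\cR$ of smaller index. Apply the first case to them and pass to the limit.

$\bullet$ \textbf{If $h=2\al_*$,} suppose first that $\al<d$ and that $\be$ is not constant. Since $h\notin\cE$, the point $x_0$ is a limit of points of $\partial\cR$ of larger index, and the first case applies again. In the remaining cases, $\be$ is constant, or $\al>d$, or $\al=d$ and $x_0$ is a limit of points of $\partial\cR$ of larger index. So there are open sets $\cO'\subset\cO$, arbitrarily close to $x_0$, that meet $\partial\cR$ and on which $2\be_*\equiv h$.

By Theorem \ref{th1}, $\ov E(\cO',h)$ is residual in $\cO'\cap\partial\cR$. By Theorem \ref{th4}(2), every nonempty relatively open subset of $\cO'\cap\partial\cR$ has dimension at least $\inf_{\cO'}(2\be_*-\be)>0$. By Baire's theorem, any countable cover of $\ov E(\cO',h)$ by closed sets has a member containing such a subset. So $\ov E(\cO',h)$ has packing dimension at least this infimum. In particular it is uncountable, and contains some $X_t$. This gives the three bounds.
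\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
The set $\partial\cR\setminus\{X_1\}$ is nonempty. If $\al<d$, the interior of $\cR$ is empty by Theorem \ref{th1}. The same is true if $\al=d=1$, because the Cauchy process does not hit points and so $\cR$ is Lebesgue-null. If $\al>d=1$, Theorem \ref{th4} gives $\dimh\partial\cR=\dimp\partial\cR=2-\al$. Since $\ldim(\mu,\cdot)\ge1$ everywhere, $\dimh\cR=1$, and so $\cR$ has interior points. Now apply Theorem \ref{th2}.
\end{proof}

\section{Proof of Theorem \ref{th4}: upper bound}\label{secupper}

Fix rationals $\al,h>0$, a small rational $\eta$, and a rational $\rho\le r_\eta$. Let $V$ be a rational ball on which $|\be-\al|\le\eta$. Call a cell $D$ of side $r=b^{-n}$ with $x_D\in V$ \emph{light} if one of its first $r^{-\eta}$ crossings begins by time $1$, lasts at most $r^h$, and is followed by a $\rho$-escape.

By \eqref{count}, the expected number of cells of side $r$ centered in $V$ with $N(D)\ge1$ is at most $C\min(r^{-d},r^{-\al-\eta})\le Cr^{-\al_*-\eta}$. Given its past, a crossing lasts at most $r^h$ and is followed by a $\rho$-escape with probability at most
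\[
Cr^{h-\al-\eta}\,r^{\al-\al_*-2\eta}.
\]
This follows from Lemma \ref{lemexit}(1) if $\al-\al_*\le2\eta$, and from \eqref{esc2} otherwise. So the expected number of light cells is at most $Cr^{h-2\al_*-5\eta}$. Almost surely, for all large $n$,
\begin{equation}\label{light}
\#\{\text{light cells of side }r\}\le r^{h-2\al_*-6\eta}.
\end{equation}

Let $V'$ be the set of $x\in V\cap\partial\cR$ with $|x-X_1|>2\rho$. Let $x\in V'$, let $n$ be large, and suppose that $\mu(D_n(x))\le r^h$. By Proposition \ref{procross}(2), $1\le N(D_n(x))\le r^{-\eta}$. Each of these crossings lasts at most $r^h$, and the last one is followed by a $\rho$-escape. So $D_n(x)$ is light. Moreover, the times $t\le1$ with $X_t\in D_n(x)\co$ are covered by $r^{-\eta}$ intervals of length $r^h$.

If $\udim(\mu,x)>h$, this happens for infinitely many $n$. By \eqref{light}, there is no such $x\in V'$ when $h>2\al_*+6\eta$. Otherwise,
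\[
\dimh\{t\le1:X_t\in V',\ \udim(\mu,X_t)>h\}\le\frac{2\al_*-h+7\eta}h .
\]
By Lemma \ref{lemimage}, the corresponding set of points has dimension at most $\al+\eta$ times this bound.

Now take $h=\al-2\eta$. By Propositions \ref{prolocal} and \ref{procross}, $\ldim(\mu,x)=\be(x)>h$ on $V'$. So $D_n(x)$ is light for \emph{all} large $n$. By \eqref{light}, $V'$ is a countable union of sets of upper box dimension at most $2\al_*-\al+8\eta$.

Finally, for each $\eta$, the set $Y$ of Theorem \ref{th4}(1) is covered by countably many sets $V'$ that meet $Y$. Apply the above bounds with rational exponents increasing to $h$, and let $\eta\to0$. \qed

\section{Proof of Theorem \ref{th4}: lower bound}\label{seclower}

By Proposition \ref{procross}(3) and continuity, it is enough to consider $x_0\in\cZ$. Throughout this section, we fix $(\BB,U,k)$ and a grid $\cD$. All cells belong to $\cD$ and are contained in $U\co$, although $U$ itself may come from another grid.

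\subsection{A zero-one law}

Call a cell $D$ a \emph{root} if $N_k(D)=1$.

\begin{lem}\label{lemroots}
Fix $K$ and $M$. Almost surely on $\Omega_{U,k}$, if $1\le N_k(D)\le K$ for infinitely many cells $D$, then infinitely many generations contain at least $M$ roots.
\end{lem}

\begin{proof}
Let $\cH_n$ be generated by $\Omega_{U,k}$ and by the numbers $N_k(D')$ for the cells $D'$ of generation at most $n$. The number of crossings of $D'$ is determined by the alternations of $X$ between the core of $D'$ and the complement of $D'$. A cell of later generation is contained in, or disjoint from, each of these two sets. It follows that
\begin{equation}\label{Hn}
\cH_n\subset\cG_\cC\quad\text{for every nonempty family $\cC$ of cells of generation $n$.}
\end{equation}

Let $D$ be a cell of generation $n$. We work on $\Omega_{U,k}\cap\{1\le N_k(D)\le K\}$, conditionally on $\cG_D$. Let $y_1,y_2,\dots$ be the starting points of the $N_k(D)$ crossings. There is $L'=L'(K,M)$ for which we can choose cells $Q_1,\dots,Q_M$ of generation $n+L'$, at distance at least $2|Q_1|$ from each other and from the $y_i$. We take them in $D\co$ in case (S). In case (I), we take them in $A$, to the right of $D\co$, and in increasing order.

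Consider the following scenario. The first crossing jumps from $B(y_1,|Q_1|)$ into $Q_1\co$. It then leaves each $Q_i$, $i<M$, by a jump into $Q_{i+1}\co$, and it quits $A$ at the moment it leaves $Q_M$. Each other crossing quits $A$ at the moment it leaves $B(y_i,|Q_1|)$.

For each crossing, let $\Phi_t$ be the indicator that the prescribed jumps have been made and that the last prescribed set has not been left before $t$. By Lemma \ref{lemexit} and \eqref{levy}, $\E\int_0^{\tau_A}\Phi_t\,dt\ge c|D|^{\be_D}$. By Lemma \ref{lemharnack} and (M), the scenario has conditional probability at least $c(K,M)>0$. When it occurs, all the $Q_i$ are roots.

Let $B_n\in\cH_{n+L'}$ be the event that generation $n+L'$ contains $M$ roots. Apply the above to the first suitable cell of generation $n$, in some fixed order. By \eqref{Hn}, $\pp(B_n\mid\cH_n)\ge c$ whenever $\Omega_{U,k}$ holds and some cell of generation $n$ has $1\le N_k(D)\le K$. L\'evy's conditional Borel--Cantelli lemma, applied along each residue class modulo $L'$, concludes the proof.
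\end{proof}

\subsection{Random trees of crossings}

Fix $\al$ and a small $\eta$, and suppose that $U$ is small and that $|\be-\al|\le\eta$ on $U$. Put
\[
\delta=2\al_*-\al-6\eta>0 .
\]
A large integer $L$ will be chosen in Lemma \ref{lemoffspring}.

A \emph{node} is a pair $(D,\xi)$, where $\xi$ is a crossing of $D$ that ends in $\BB$. Let $y$ be its starting point, $n$ the generation of $D$, and $u=|D|/b$. Choose, as a function of $y$, a subcell $W$ of generation $n+1$ at distance at least $u/2$ from $y$. In case (S) we take $W\subset D\co$. In case (I) we take the second subcell to the right of $D\co$. Let $W^-$ be the cube concentric with $W$ of side $u/3$.

The node is \emph{slow} if $\xi$ stays out of $W$ during its first $c_1|D|^{\be_D}$ units of time. The constant $c_1$ is chosen so that Lemma \ref{lemexit}(3) applies to $B(y,u/4)$ with this delay. Only slow nodes have children, and these are of two kinds.
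\begin{itemize}
\item A \emph{regular child} is a node $(Q,\zeta)$ such that $Q\subset W$ has generation $n+L$ and $\zeta$ is the only crossing of $Q$ within $\xi$.
\item For a rational $\ga>1$ with $\ga n\ge n+2$, a \emph{$\ga$-thin child} is a node $(Q,\zeta)$ such that $Q\subset W^-$ has generation $\lceil\ga n\rceil$, $\zeta$ is part of $\xi$, and $\xi$ visits $W$ only during $\zeta$.
\end{itemize}
Whether $Q$ gives a child is determined by the outer pieces relative to the cells of its generation in $W$. So, by (M), the children are conditionally independent, and each has the law of a crossing with given endpoints.

From now on, probabilities and means attached to a node are taken under $\pp_y(\,\cdot\mid X_{\tau_D})$. A lower bound is understood to hold for every $y\in\ov{D\co}$, almost surely on $\{X_{\tau_D}\in\BB\}$.

\begin{lem}\label{lemoffspring}
If $L$ is large enough, in terms of $\al,\eta,\BB$ only, then:
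\begin{enumerate}
\item the mean number of regular children is at least $b^{L\delta}$;
\item there is a $\ga$-thin child with probability at least $c|D|^{\ga(\al+\eta)-(\al-\eta)}$;
\item there is no regular child with probability at least $c$.
\end{enumerate}
\end{lem}

\begin{proof}
We apply Lemma \ref{lemharnack} three times. The estimates below are under $\pp_y$, and their constants do not depend on $L$. Write $r=|D|$, $S=\tau_{B(y,u/4)}$ and $p=\al-\al_*+2\eta$.

(1) For $Q\subset W$ of generation $n+L$, let $\sigma_1(Q)$ and $\sigma_2(Q)$ be the beginnings of its first two crossings. The event $\Xi=\{S\ge c_1r^{\be_D},\,X_S\in W^-\}$ has probability at least $c$. Take
\[
\Phi_t=\one_\Xi\sum_Q\one_{\sigma_1(Q)<t\le\sigma_2(Q)} .
\]
This process is predictable, since $S\le\sigma_1(Q)$. If $X$ quits $A$, the number of regular children is at least $\Phi_{\tau_A}$.

On $\Xi$, the process stays in $B(X_S,u/6)$ for a mean time at least $cr^{\be_D}$. During this time, it jumps at rate at least $cr^{-\be_D}b^{L(\al-\eta)}$ into the core of the cell of generation $n+L$ lying two steps to the right of its current one. Each such jump begins a crossing. So the mean number of crossings of cells $Q$ begun before $\tau_A$, on $\Xi$, is at least $cb^{L(\al-\eta)}$.

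On the other hand, $A\subset B(x_Q,r)$. By \eqref{esc1}, a given $Q$, once its core is reached, is crossed on average at most $Cb^{Lp}$ times before $\tau_A$. Therefore
\[
\sum_Q\pp_y(\Xi,\ \sigma_1(Q)<\tau_A)\ge cb^{L(\al-\eta-p)} .
\]

For large $L$, the first crossing of $Q$ ends in $B(x_Q,u/2)$ with probability at least $1/2$, by \eqref{levy}. By Lemma \ref{lemexit}(1) and \eqref{esc1}, the process then spends a mean time at least $cr^{\be_D}b^{-Lp}$ before it leaves $B(x_Q,u)\subset A$ or re-enters $Q\co$. Hence
\[
r^{-\be_D}\,\E_y\int_0^{\tau_A}\Phi_t\,dt\ge cb^{L(\al-\eta-2p)}=cb^{L(\delta+\eta)},
\]
and (1) follows for large $L$.

(2) The cores of the cells $Q\subset W^-$ of generation $\lceil\ga n\rceil$ have total volume at least $cu^d$. So, with probability at least $c$, we have $S\ge c_1r^{\be_D}$ and $X_S$ lies in one of these cores. On this event, let $\Phi_t=\one_{S<t\le S'}$, where $S'$ is the end of the crossing begun at $S$. Let $\Phi=0$ otherwise. Then $\E_y\int_0^{\tau_A}\Phi_t\,dt\ge cr^{\ga(\al+\eta)}$. If $\Phi_{\tau_A}=1$ and $X$ quits $A$, this crossing is a $\ga$-thin child.

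(3) Take $\Phi_t=\one_{t\le S}$. If $\Phi_{\tau_A}=1$ and $X$ quits $A$, then $W$ is never visited.
\end{proof}

\subsection{Percolation on the trees}

Let $0\le s<\delta$. Independently of $X$, give each cell a \emph{mark} that is open with probability $b^{-s}$, the marks being independent. A descendant $(Q,\zeta)$ of $(D,\xi)$ is \emph{retained} if all cells $Q'$ with $Q\subset Q'\subsetneq D$ are open. A \emph{regular descendant} is one obtained through regular children only. A node is \emph{$s$-good} if it has retained regular descendants at every depth.

A \emph{property} of a node may depend on its crossing and on the marks strictly inside its cell. Put $m=b^{L(\delta-s)}>1$, $M_0=b^{Ld}$ and $p_s=(m-1)/M_0$.

\begin{lem}\label{lemgood}
\begin{enumerate}
\item A node is $s$-good with probability at least $p_s$.
\item Let $\Pi$ be a property whose probability is bounded below by a positive constant, for all nodes. Let $\ga>1$ be rational, with
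\begin{equation}\label{gamma}
\ga(\al+\eta+s)<\delta+\al-\eta .
\end{equation}
Almost surely, every $s$-good node has a retained regular descendant, of depth at least $1$, with a retained $\ga$-thin child having the property $\Pi$.
\end{enumerate}
\end{lem}

\begin{proof}
The number $Z$ of retained regular children is at most $M_0$ and has mean at least $m$. Suppose that a property has probability at least $\pi$ at generation $n+L$. By conditional independence, a node of generation $n$ has a retained regular child with this property with probability at least
\[
\E[1-(1-\pi)^Z]\ge\E\frac{Z\pi}{1+Z\pi}\ge\frac{m\pi}{1+M_0\pi}.
\]
The reciprocal of the right side is $1/(m\pi)+M_0/m$. We iterate this bound. If a property has probability at least $\pi$ at generation $n+jL$, then a node of generation $n$ has a retained regular descendant of depth $j$ with this property with probability at least
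\begin{equation}\label{resist}
\big(m^{-j}/\pi+1/p_s\big)^{-1}.
\end{equation}
Taking $\pi=1$ and letting $j\to\infty$ gives (1).

By Lemma \ref{lemoffspring}(2) and (M), a node of large generation $n'$ has a retained $\ga$-thin child with the property $\Pi$ with probability at least
\[
\pi_{n'}=c\,b^{-n'(\ga(\al+\eta+s)-(\al-\eta+s))}.
\]
Condition \eqref{gamma} says exactly that $m^{-j}/\pi_{n+jL}\to0$ as $j\to\infty$. By \eqref{resist}, every node has a descendant as in (2) with probability at least $p_s/2$.

Fix a node, and let $Z_j$ be the number of its retained regular descendants of depth $j$. Given the outer pieces and marks used to find the descendants of depth at most $j$, the nodes of depth $j$ are independent, by repeated use of (M). By Lemma \ref{lemoffspring}(3), if $Z_j\le K$, then $Z_{j+1}=0$ with conditional probability at least $c^K$. Hence $Z_j\to\infty$ almost surely on the event that the node is $s$-good. The probability that $Z_j\ge K$ and that the conclusion of (2) fails is at most $(1-p_s/2)^K$. Let $j\to\infty$ and then $K\to\infty$. Since there are countably many nodes, (2) follows.
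\end{proof}

\subsection{Local dimension along a ray}

Assume now that $\Omega_{U,k}$ holds, that $k=N(U)$, and that $X_1\notin\ov U$. We identify a root with the node formed by its unique crossing. A \emph{ray} is a sequence of nodes $(D_i,\xi_i)_{i\ge0}$ that starts at a root and in which each node is a child of the previous one. The cells $D_i$ decrease to a point $x\in\cR$, which belongs to all of them.

\begin{lem}\label{lemray}
If a ray has infinitely many thin steps, and their exponents converge to $\ga$, then $x\in\partial\cR$ and $\udim(\mu,x)=\ga\be(x)$.
\end{lem}

\begin{proof}
During $[0,1]$, the subcell $W_i$ attached to $(D_i,\xi_i)$ is visited only within $\xi_i$. In case (I) this follows from monotonicity. In case (S), it follows by induction that $N(D_i)=1$, and $W_i\subset D_i\co$.

Each node of the ray is slow, so $\mu(D_i)\ge c|D_i|^{\be(x)}$. Hence
\[
\udim(\mu,x)\le\be(x)\limsup_{i\to\infty}\frac{\log|D_{i+1}|}{\log|D_i|}=\ga\be(x).
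\]
At a thin step, $B(x,|D_i|/(3b))\subset W_i$, and $W_i$ is visited only during $\xi_{i+1}$. By Lemma \ref{lemunif}(2), the mass of this ball is at most $|D_{i+1}|^{\be(x)-o(1)}$. This gives the reverse inequality. Finally, at a thin step $W_i\setminus D_{i+1}$ is never visited, so $x\in\partial\cR$.
\end{proof}

\subsection{Dimension of $E_\ga$}

Let $x_0\in\cZ$, $\cO$ and $\ga(\cdot)$ be as in Theorem \ref{th4}(2). Take a rational $s$ with $0<s<2\be_*(x_0)/\ga(x_0)-\be(x_0)$. Choose rationals $\ga_0>\ga(x_0)$, $\al$ and $\eta$, with $\eta$ arbitrarily small, such that $|\be(x_0)-\al|<\eta$ and \eqref{gamma} holds for $\ga_0$. In particular $s<\delta$. Localize at a small cell $U=D_n(x_0)\subset\cO$ on which $|\be-\al|\le\eta$ and $\ga(\cdot)<\ga_0$.

Since $x_0\in\cZ$ and there are finitely many grids, the hypothesis of Lemma \ref{lemroots} holds for some grid $\cD$ and some $K$. All these parameters range over a countable set. So the almost sure statements above hold for all of them at once, independently of the function $\ga(\cdot)$.

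Call a node \emph{$s$-rich} if, given $X$, it is $s$-good with positive probability. This property depends only on the crossing, and it has probability at least $p_s$. Consider the first generation containing $M$ roots. By \eqref{Hn} and (M), the probability that this generation exists and contains no $s$-rich root is at most $(1-p_s)^M$. Letting $M\to\infty$ and using Lemma \ref{lemroots}, we see that an $s$-rich root exists almost surely. The same holds for every rational $s'\in(0,\delta)$ in place of $s$.

\smallskip
\textbf{Hausdorff dimension.} Let $D_0$ be an $s$-rich root. Let $\Gamma$ be the set of points of $D_0$ all of whose cells strictly inside $D_0$ are open. Fix $X$ and use Fubini's theorem. With positive probability over the marks, $D_0$ is $s$-good and Lemma \ref{lemgood}(2) holds for $\Pi=$ ``$s$-good'' and all rational exponents in $(1,\ga_0)$.

On this event, apply that lemma repeatedly. At the $i$-th application, use an exponent within $1/i$ of $\ga(x_D)$, where $D$ is the cell of the current node. We obtain a retained ray whose exponents converge to the value of $\ga(\cdot)$ at its limit point. By Lemma \ref{lemray}, this point belongs to $\Gamma\cap E_\ga$.

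A cell $Q\subset D_0$ meets $\Gamma$ with probability at most $(|Q|/|D_0|)^s$. Hence $\sum|Q|^s$ is bounded below over all covers of $E_\ga\cap D_0$ by cells of $\cD$. Therefore $\dimh E_\ga\ge s$.

\smallskip
\textbf{Packing dimension.} Let $s'\in(0,\delta)$ be rational. If a node is $s'$-good, one of its regular descendants of depth $j$ is retained and $s'$-good. A given descendant is retained with probability $b^{-jLs'}$. So an $s'$-rich node has at least $cb^{jLs'}$ regular descendants of depth $j$ that are $s'$-rich, for all $j$, where $c>0$ depends on the node. An $s'$-rich node is also $0$-good. We may thus apply Lemma \ref{lemgood}(2) to it with $s=0$ and $\Pi=$ ``$s'$-rich''.

Start from an $s'$-rich root, and perform two operations at each stage $i\ge1$. First, replace each current node by its $s'$-rich regular descendants at a depth so large that their number is at least $r^{-s'+1/i}$, where $r$ is their side. Second, replace each of these by an $s'$-rich thin child of one of its regular descendants, with the exponent chosen as above.

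The limit is a compact subset of $E_\ga$, by Lemma \ref{lemray}. Each of its nonempty relatively open subsets has upper box dimension at least $s'$. By Baire's theorem, its packing dimension is at least $s'$. Since $\delta\to2\be_*(x_0)-\be(x_0)$ as $\eta\to0$, Theorem \ref{th4} is proved. \qed

\section{Exceptional values: proof of Theorem \ref{th3}}\label{secexc}

In this section $\be<d$, so that $\partial\cR=\cR$. Call $x\in\cR$ \emph{typical} if $\dim(\mu,x)=\be(x)$. By Proposition \ref{prolocal}, it is enough for this that $\udim(\mu,x)\le\be(x)$.

\begin{lem}\label{lemtypical}
If $T$ is a stopping time, then $X_T$ is typical almost surely on $\{T<1\}$. Almost surely, $X_1$ is typical, and so are $X_{t-}$ and $X_t$ for every jump time $t\le1$.
\end{lem}

\begin{proof}
Fix rationals $\al,\e>0$, and put $r=2^{-n}$ and $\theta=r^{\al+\e}$. If $\be(X_T)\le\al$, the process leaves $B(X_T,r)$ before time $T+\theta$ with probability at most $Cr^\e$. The Borel--Cantelli lemma gives the first assertion. It covers $X_t$ at all jump times, since these are exhausted by a sequence of stopping times and $1$ is almost surely not one of them.

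For $t>\theta$, let $B_n(t)$ be the event that $\be(X_{t-\theta})\le\al$ and that $X$ leaves $B(X_{t-\theta},r)$ during $[t-\theta,t)$. It has probability at most $Cr^\e$. Jumps longer than a fixed size occur at a bounded rate. So, by \eqref{levy}, the probability that $B_n(t)$ holds at the time $t\le1$ of some such jump is also at most $Cr^\e$. Thus almost surely $B_n(t)$ fails for large $n$, at $t=1$ and at each jump time. If $\be(X_{t-})<\al$, it follows that $\mu(B(X_{t-},2r))\ge r^{\al+\e}$ for large $n$.
\end{proof}

We use the following theorem of Hawkes \cite{Haw}; see \cite[Theorem 9.5]{MP}. Let $\Gamma$ be the compact limit set of dyadic fractal percolation in a cube, with retention probability $2^{-s}$, $s>0$. A set of dimension less than $s$ almost surely misses $\Gamma$. A closed subset of the cube of dimension greater than $s$ meets $\Gamma$ with positive probability.

\begin{lem}\label{lemsection}
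Let $V$ be a ball, $q\in(0,1)$, and $H$ an $\cF_q$-measurable random variable. Put
\[
E=\{X_t:q\le t<1,\ X_t\in V,\ \be(X_t)=H\}.
\]
Almost surely, if $\dimh E>0$, the typical points of $E$ form a set of dimension $\dimh E$.
\end{lem}

\begin{proof}
Let $s>0$ be rational. Take $\Gamma$ independent of $X$, in a cube containing $V$, and add it to $\cF_0$. The set of times $t\in[q,1)$ with $X_t\in\Gamma\cap V$ and $\be(X_t)=H$ is optional. By the optional section theorem \cite[Theorem IV.84]{DM}, there are stopping times $T$ that belong to this set when they are finite, and for which $\pp(T<\infty)$ is arbitrarily close to the probability that the set is nonempty.

Lemma \ref{lemtypical} remains valid in the enlarged filtration. So, almost surely, if $\Gamma$ meets $E$, it contains a typical point of $E$. The set $E$ differs from a $\sigma$-compact set by a countable set. By Fubini's theorem and Hawkes's theorem, $\dimh E>s$ implies that the typical points of $E$ have dimension at least $s$.
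\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
Write $G=G(\cO,h)$ and $F=\cO\cap\cR\cap\{\be=h\}$. The point $X_1$ is typical and is not isolated in $\cR$. By Theorems \ref{th1} and \ref{th4}, the set $\ov E(\cO,h)\setminus F$ has dimension between $G$ and $\max(G,0)$. Also, $\ov E(\cO,h)\cap F$ is the set of typical points of $F$. To prove \eqref{allh}, it remains to show that this set has dimension $\dimh F$ when $\dimh F>\max(G,0)$.

By Lemma \ref{lemimage}, $\dimh F\le h$, so $G<h$. Hence $\be(\cO\cap\cR)$ misses $(h',h)$ for some rational $h'<h$. For a rational ball $V$ and a rational $q\in(0,1)$, put
\[
H=\inf\{\be(X_t):t\le q,\ X_t\in V,\ \be(X_t)>h'\}.
\]
Lemma \ref{lemsection} holds simultaneously for the countably many triples $(V,q,h')$. If $V\subset\cO$ and $X$ has visited $V\cap F$ by time $q$, then $H=h$. Up to a countable set, $F$ is the union of the corresponding sets $E$. This proves \eqref{allh}.

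Finally, consider case (I) with $\be$ strictly increasing, so that $F$ has at most one point. If $G>-\infty$, then $G>0$ and \eqref{allh} gives $\ov d_\mu(\cO,h)=G$. If $G=-\infty$, a point of $\ov E(\cO,h)$ must have index $h$ or $h/2$.

A point of $\cO\cap\cR$ of index $h$ cannot then be approached from the left within $\cR$. So it is $X_0$, or $X_t$ for a jump time $t$. A point of index $h/2$ cannot be approached from the right. So it is $X_1$, or $X_{t-}$ for a jump time $t$. All these points are typical by Lemma \ref{lemtypical}. Hence $\ov E(\cO,h)=F$, which completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BFJS} J. Barral, N. Fournier, S. Jaffard and S. Seuret, A pure jump Markov process with a random singularity spectrum, \emph{Ann. Probab.} 38 (2010).

\bibitem{Bass} R. F. Bass, Uniqueness in law for pure jump Markov processes, \emph{Probab. Theory Related Fields} 79 (1988).

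\bibitem{BL} R. F. Bass and D. A. Levin, Harnack inequalities for jump processes, \emph{Potential Anal.} 17 (2002).

\bibitem{Dav} O. Daviaud, Thick points for the Cauchy process, arXiv:math/0310298.

\bibitem{DGK} G. Deligiannidis, S. Gou\"ezel and Z. Kosloff, Boundary of the range of a random walk and the F{\o}lner property, \emph{Electron. J. Probab.} 26 (2021).

\bibitem{DM} C. Dellacherie and P.-A. Meyer, \emph{Probabilities and Potential}, North-Holland, 1978.

\bibitem{DPRZ1} A. Dembo, Y. Peres, J. Rosen and O. Zeitouni, Thick points for transient symmetric stable processes, \emph{Electron. J. Probab.} 4 (1999).

\bibitem{DPRZ2} A. Dembo, Y. Peres, J. Rosen and O. Zeitouni, Thick points for planar Brownian motion and the Erd\H os--Taylor conjecture on random walk, \emph{Acta Math.} 186 (2001).

\bibitem{DKK} B. Dyda, A. Kuznetsov and M. Kwa\'snicki, Fractional Laplace operator and Meijer G-function, \emph{Constr. Approx.} 45 (2017).

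\bibitem{GH} D. Geman and J. Horowitz, Occupation densities, \emph{Ann. Probab.} 8 (1980).

\bibitem{Haw} J. Hawkes, Trees generated by a simple branching process, \emph{J. London Math. Soc.} 24 (1981).

\bibitem{HP} J. Hawkes and W. E. Pruitt, Uniform dimension results for processes with independent increments, \emph{Z. Wahrsch. Verw. Gebiete} 28 (1974).

\bibitem{HT} X. Hu and S. J. Taylor, The multifractal structure of stable occupation measure, \emph{Stochastic Process. Appl.} 66 (1997).

\bibitem{JS} J. Jacod and A. N. Shiryaev, \emph{Limit Theorems for Stochastic Processes}, 2nd ed., Springer, 2003.

\bibitem{KPX} D. Khoshnevisan, Y. Peres and Y. Xiao, Limsup random fractals, \emph{Electron. J. Probab.} 5 (2000).

\bibitem{KKS} V. Knopova, A. Kulik and R. Schilling, Construction and heat kernel estimates of general stable-like Markov processes, arXiv:2005.08491.

\bibitem{Lyons} R. Lyons, Random walks, capacity and percolation on trees, \emph{Ann. Probab.} 20 (1992).

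\bibitem{MP} P. M\"orters and Y. Peres, \emph{Brownian Motion}, Cambridge University Press, 2010.

\bibitem{SY} S. Seuret and X. Yang, Multifractal analysis for the occupation measure of stable-like processes, \emph{Electron. J. Probab.} 22 (2017); arXiv:1605.08594.

\bibitem{SXXZ} X. Sun, Y. Xiao, L. Xu and J. Zhai, Uniform dimension results for a family of Markov processes, arXiv:1707.03102.

\end{thebibliography}

\end{document}
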